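\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\usepackage{shuffle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Const}{\mathrm{Const}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\RDS}{\mathrm{RDS}}

\begin{document}

\title[A short proof of the theorem on confluence relations]
{A short proof of the Hirose--Sato theorem on confluence relations
among multiple zeta values}
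\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirose and Sato constructed the confluence relations among multiple zeta
values from iterated integrals on $\mathbb{P}^1\setminus\{0,1,\infty,z\}$,
and proved that they include the regularized double shuffle relations and
the duality relations. We give a short self-contained proof of these
results over $\Z$. Each duality relation is obtained as the limit of one
explicit standard relation, which comes from the substitution
$e_a\mapsto e_a-e_z$. The double shuffle relations are derived from three
local formulas for the algebraic derivative. The general differential
formulas for the stuffle product and for the duality map are not needed.
\end{abstract}

\maketitle

\section{Introduction}

For positive integers $k_1,\dots,k_d$ with $k_d\geq2$, the multiple zeta
value (MZV) is
\[
\zeta(k_1,\dots,k_d)=\sum_{0<m_1<\cdots<m_d}\frac{1}{m_1^{k_1}\cdots m_d^{k_d}}.
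\]
Up to the sign $(-1)^d$, it is an iterated integral over $[0,1]$ of the
forms $dt/t$ and $dt/(t-1)$. Hirose and Sato \cite{HS} added a third form
$dt/(t-z)$. They called \emph{standard relations} those identities among
the resulting functions of $z$ which can be checked by differentiating
repeatedly and evaluating at $z=\infty$. The regularized limits of these
identities as $z\to1$ are the \emph{confluence relations}, which form a
$\Z$-module $\I_{\CF}$. Write $\I_{\RDS}$ and $\I_{\Delta}$ for the shuffle
ideals generated by the regularized double shuffle relations \cite{IKZ}
and by the duality relations. The main result of \cite{HS} is as follows.

\begin{mainthm}[Hirose--Sato]
Every element of $\I_{\CF}$ is a linear relation among MZVs, and
\[
\I_{\RDS}\subset\I_{\CF},\qquad\I_{\Delta}\subset\I_{\CF}.
\]
\end{mainthm}

Two routes to the inclusions should be mentioned.
\begin{itemize}
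\item The proof in \cite{HS} rests on the differential formulas for the
stuffle product and for M\"obius transformations. These are proved in the
companion paper \cite{HSdiff}, each by a cancellation argument on paths in
a directed graph. Duality then takes a further induction on the weight,
using an operator $\varphi_{\shuffle}$ which reduces words to a normal form.
\item Over $\mathbb{Q}$ one can go through the pentagon equation. Furusho
proved that it is equivalent to the confluence relations \cite{Fconf}, and
that it implies duality \cite{Fpent} and the double shuffle relations
\cite{Fds}. See \cite{M} for a recent geometric proof of the last
implication.
\end{itemize}
A $q$-analogue is developed in \cite{Hq}. Confluence relations are also
treated in \cite{Hbasis} and in the exposition \cite{Exp}, which proves a
reformulation of them by finite sums. We have not made a detailed
comparison with these last two texts.

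The purpose of this paper is to prove the whole theorem directly from the
definitions. The only facts taken for granted are the convergence and the
shuffle product formula of iterated integrals.

Our method is the following. For duality, let $\sigma$ be the substitution
$e_0\mapsto e_0-e_z$, $e_1\mapsto e_1-e_z$, and let $u$ be a convergent
word in $e_0,e_1$. We show that $u-\sigma(u)$ is a standard relation, and
that its limit is exactly $u$ minus the dual of $u$. This replaces the
differential formula for the duality map, the operator
$\varphi_{\shuffle}$, and the induction on the weight. For the double
shuffle relations we use the same standard relation as \cite{HS}. One
factor of the stuffle product in it involves only $e_0$ and $e_z$. On such
a product the derivative acts only at the last $e_z$ of each word, and a
short induction replaces the lattice paths of \cite{HSdiff}. Finally, to
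see that the limits are relations among MZVs, we use one inequality in
place of the asymptotic expansion of multiple polylogarithms.

Several ingredients are borrowed. All the definitions, and the element
$u\shuffle v_z-u*v_z$ of Section \ref{sec:rds}, come from \cite{HS}, as does
the argument for Theorem \ref{thm:standard}. Lemmas
\ref{lem:shuffle}--\ref{lem:sigma} are special cases of theorems of
\cite{HSdiff}, and our proof of Lemma \ref{lem:shuffle} is the one given
there. Lemma \ref{lem:stuffle} is close to the differential equations of
two-variable multiple polylogarithms used in \cite{Fds}. The proof of
duality is an analogue for words of the argument in \cite{Fpent} which
obtains the $2$-cycle relation by projecting the pentagon equation.

Section \ref{sec:standard} contains the three computations with the
derivative, followed by the standard relations. In Section
\ref{sec:confluence} we define $\I_{\CF}$ and prove that it consists of
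relations (Theorem \ref{thm:valid}). The two inclusions are proved in
Section \ref{sec:inclusions} (Theorems \ref{thm:rds} and
\ref{thm:duality}). For completeness, Appendix \ref{sec:appendix} proves
two known facts about iterated integrals.

\subsection{Notation}
Juxtaposition denotes concatenation and $1$ is the empty word; in
particular $e_a^k$ is the word with $k$ letters $e_a$. The shuffle product
$u\shuffle v$ of two words is the sum of all their interleavings. The
letter $c$ always stands for $0$ or $1$.

\section{Standard relations}\label{sec:standard}

\subsection{Algebraic settings}
Put $\A_z=\Z\langle e_0,e_1,e_z\rangle$ and $\A=\Z\langle e_0,e_1\rangle$.
We use the following shuffle subrings of $\A_z$.
\begin{itemize}
\item $\A_z^1$ is spanned by the words which do not begin with $e_0$.
\item $\A_z^0$ is spanned by the words of $\A_z^1$ which do not end with $e_1$.
\item $\A_z^{-2}$ is spanned by $1$ and the words of $\A_z^1$ which end with $e_0$.
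\item $\A^1=\A\cap\A_z^1$ and $\A^0=\A\cap\A_z^0\subset\A_z^{-2}$.
\item $\B=\A_z^0\cap\Z\langle e_1,e_z\rangle$ and
$\C=\A_z^0\cap\Z\langle e_0,e_z\rangle$.
\end{itemize}
Let $\Const(w)$ and $\overline{w}$ be the elements of $\A$ obtained from
$w\in\A_z$ by the substitutions $e_z\mapsto0$ and $e_z\mapsto e_1$,
respectively. Both maps respect $\shuffle$. For real $z>1$, define a linear
map $L$ on $\A_z^0$ by $L(1)=1$ and
\[
L(e_{a_1}\cdots e_{a_n})=\int_{0<t_1<\cdots<t_n<1}\prod_{i=1}^n\frac{dt_i}{t_i-a_i}.
\]
Then $L(u\shuffle v)=L(u)L(v)$ and
$L(e_1e_0^{k_1-1}\cdots e_1e_0^{k_d-1})=(-1)^d\zeta(k_1,\dots,k_d)$.

\begin{defn}
The linear operator $\partial_c$ on $\A_z$, written $\partial_{z,c}$ in
\cite{HS}, is given by
\[
\partial_c(e_{a_1}\cdots e_{a_n})=\sum_{i=1}^n
\bigl(\delta_{\{a_i,a_{i+1}\},\{z,c\}}-\delta_{\{a_{i-1},a_i\},\{z,c\}}\bigr)
e_{a_1}\cdots\widehat{e_{a_i}}\cdots e_{a_n},
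\]
where $a_0=0$, $a_{n+1}=1$, and $\delta$ is the Kronecker delta.
\end{defn}

Clearly $\partial_c\A=0$. Moreover $\partial_c\A_z^0\subset\A_z^0$. Indeed,
if deleting the $i$-th letter takes a word out of $\A_z^0$, then either
$i=1$ and $a_2=0$, or $i=n$ and $a_{n-1}=1$. In both cases
$a_{i-1}=a_{i+1}$, so the coefficient vanishes.

Grouping the terms by adjacent pairs, we see that $\partial_cw$, for a word
$w$, is the sum of the following terms.
\begin{itemize}
\item[(P)] One term for each adjacent pair $e_ze_c$ or $e_ce_z$ in $w$,
obtained by the replacement $e_ze_c\mapsto e_c-e_z$ or
$e_ce_z\mapsto e_z-e_c$.
\item[(E)] The term $-w'$ if $c=0$ and $w=e_zw'$, and the term $w'$ if
$c=1$ and $w=w'e_z$.
\end{itemize}

\subsection{Derivatives of shuffles, stuffles and a substitution}

\begin{lem}\label{lem:shuffle}
For $u,v\in\A_z$ we have
$\partial_c(u\shuffle v)=\partial_cu\shuffle v+u\shuffle\partial_cv$.
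\end{lem}

\begin{proof}
The first (resp.\ last) letter of an interleaving is the first (resp.\
last) letter of one of the two words, so the operator (E) is a derivation.
For (P), consider an interleaving with a chosen adjacent pair. If one letter
of the pair comes from $u$ and the other from $v$, exchanging them gives
another interleaving whose term has the opposite sign. The remaining pairs
lie in $u$ or in $v$. Treating such a pair as a single letter gives the
(P)-terms of the right-hand side.
\end{proof}

The stuffle product $*:\A\times\A_z\to\A_z$ of \cite{HS} is the bilinear
map with $u*1=u$, $1*v=v$ and
\[
e_au*e_bv=e_{ab}\bigl(u*e_bv+e_au*v-e_0(u*v)\bigr).
\]
Induction on the length gives $e_0u*v=e_0(u*v)=u*e_0v$. Put $y_k=e_ze_0^k$
for $k\geq0$, so that the words of $\C$ are the products of the $y_k$. For
$u=e_1e_0^ku'$ with $u'\in\A^1$ and $v=y_lv'$ with $v'\in\C$, the recursion
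becomes
\begin{equation}\label{eq:stuffle}
u*v=y_k(u'*v)+y_l(u*v')-y_{k+l+1}(u'*v').
\end{equation}
With $e_1$ in place of $e_z$, the same recursion defines the usual stuffle
product on $\A^1$. Hence $\overline{u*v}=u*\overline{v}$ for $u\in\A^1$ and
$v\in\C$.

\begin{lem}\label{lem:stuffle}
For $u\in\A^1$ and $v\in\C$ we have $\partial_cv\in\C$ and
$\partial_c(u*v)=u*\partial_cv$.
\end{lem}

\begin{proof}
Put $\varepsilon=\partial_ce_z$, which is $-1$ for $c=0$ and $1$ for $c=1$.
For $l\geq1$ we have $\partial_0y_l=-y_{l-1}$ and $\partial_1y_l=0$. The
rules (P) and (E) give
\begin{align}
\partial_c(y_kw)&=y_k\,\partial_cw&&(k\geq0,\ w\in e_z\A_z),\label{eq:a}\\
\partial_c(y_lw)&=(\partial_cy_l)\,w&&(l\geq1,\ w\in\A),\label{eq:b}\\
\partial_c\bigl(e_z(e_1-e_0)w\bigr)&=\varepsilon\,(e_1-e_z)w&&(w\in\A).\label{eq:c}
\end{align}
Only \eqref{eq:a} with $c=0$ and $k\geq1$ needs a comment. For $w=e_zw'$,
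the terms which involve $y_k$ add up to
\[
-e_0^ke_zw'+(e_0-e_z)e_0^{k-1}e_zw'+e_ze_0^{k-1}(e_z-e_0)w'=-y_kw',
\]
and this is $y_k$ times the term (E) of $\partial_0w$.

By \eqref{eq:a}, $\partial_c$ acts on a word of $\C$ through its last factor
$y_l$, so $\partial_c\C\subset\C$. We prove the formula for words $u,v$ by
induction on their total length. It is trivial if $u=1$ or $v=1$, so let
$u,v$ be as in \eqref{eq:stuffle}. Note that the stuffle of an element of
$\A^1$ with a nonempty word of $\C$ lies in $e_z\A_z$.

If $v'\neq1$, then \eqref{eq:a} applies to all three terms of
\eqref{eq:stuffle}, and
\[
\partial_c(u*v)=y_k(u'*\partial_cv)+y_l(u*\partial_cv')-y_{k+l+1}(u'*\partial_cv').
\]
Since $\partial_cv=y_l\,\partial_cv'$, this is $u*\partial_cv$ by
\eqref{eq:stuffle}.

If $v'=1$, then \eqref{eq:stuffle} reads
\begin{equation}\label{eq:last}
u*y_l=y_k(u'*y_l)+y_l(e_1-e_0)e_0^ku'.
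\end{equation}
By \eqref{eq:a}, the derivative of the first term is
$y_k(u'*\partial_cy_l)$. For $l\geq1$, \eqref{eq:b} shows that $\partial_c$
replaces $y_l$ by $\partial_cy_l\in\{0,-y_{l-1}\}$ in the second term as
well. The result is $u*\partial_cy_l$ by \eqref{eq:last}. For $l=0$,
\eqref{eq:c} gives
\[
\partial_c(u*e_z)=\varepsilon\,e_ze_0^ku'+\varepsilon\,(e_1-e_z)e_0^ku'
=\varepsilon u=u*\partial_ce_z.\qedhere
\]
\end{proof}

Put $x_0=e_0-e_z$ and $x_1=e_1-e_z$, and define $\sigma:\A\to\A_z$ by
$\sigma(e_{a_1}\cdots e_{a_n})=x_{a_1}\cdots x_{a_n}$. This substitution
comes from the M\"obius transformation which fixes $0$ and $1$ and sends
$\infty$ to $z$.

\begin{lem}\label{lem:sigma}
For $u\in\A^0$ we have $\sigma(u)\in\A_z^0$ and $\partial_c\sigma(u)=0$.
\end{lem}

\begin{proof}
Let $u$ be a nonempty word. Then $\sigma(u)$ is a word in $x_0,x_1$ which
begins with $x_1$ and ends with $x_0$, so it lies in $\A_z^0$. Put $b=1-c$.
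Extended bilinearly, the replacement (P) acts by
\[
x_cx_b\mapsto x_c,\qquad x_bx_c\mapsto-x_c,\qquad
x_cx_c\mapsto0,\qquad x_bx_b\mapsto0.
\]
Thus each maximal run of letters $x_b$ is shortened by one letter twice:
with sign $+$ at its left neighbour and with sign $-$ at its right
neighbour. These two terms cancel. Exactly one run lacks a neighbour, namely
the initial run if $c=0$ and the final run if $c=1$. Its missing term is
supplied by (E), which sends $x_1w$ to $w$ for $c=0$, and $wx_0$ to $-w$
for $c=1$.
\end{proof}

\subsection{Standard relations}
By a \emph{test operator} we mean a map
$D=\Const\circ\partial_{c_1}\cdots\partial_{c_r}$ with $r\geq0$ and
$c_1,\dots,c_r\in\{0,1\}$. We have $D(\A_z^0)\subset\A^0$, and Lemma
\ref{lem:shuffle} gives
\begin{equation}\label{eq:Dlinear}
D(a\shuffle w)=a\shuffle D(w)\qquad(a\in\A,\ w\in\A_z).
\end{equation}

\begin{defn}
The module of \emph{standard relations} is
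\[
\I_{\ST}=\{w\in\A_z^0\mid D(w)=0\text{ for every test operator }D\}.
\]
\end{defn}

This is the last of the six equivalent descriptions of $\I_{\ST}$ in
\cite{HS}, and it is the definition adopted in \cite{Fconf}. We never use
the other five.

Let $\tau_z$ be the anti-automorphism of $\A_z$ with
$\tau_z(e_0)=e_z-e_1$, $\tau_z(e_1)=e_z-e_0$ and $\tau_z(e_z)=e_z$. The next
proposition is known \cite{Gon,HIST}, and is proved in Appendix
\ref{sec:appendix}.

\begin{prop}\label{prop:analytic}
For $w\in\A_z^0$ we have
\[
\frac{d}{dz}L(w)=\frac{L(\partial_0w)}{z}+\frac{L(\partial_1w)}{z-1}
\qquad\text{and}\qquad L(\tau_z(w))=L(w).
\]
\end{prop}

\begin{thm}\label{thm:standard}
If $w\in\I_{\ST}$, then $L(w)=0$.
\end{thm}

\begin{proof}
The elements $\partial_0w$ and $\partial_1w$ lie in $\I_{\ST}$ and have
smaller degree, so by induction $L(w)$ is constant in $z$. As $z\to\infty$,
the integral of any word containing $e_z$ tends to $0$ by monotone
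convergence. Hence the constant is $L(\Const(w))=0$.
\end{proof}

By analytic continuation, the same holds for all
$z\in\mathbb{C}\setminus[0,1]$.

\section{Confluence relations}\label{sec:confluence}

Let $P\in\A_z$ and let $q$ be a word. Sorting the interleavings of $Pe_0$
and $q$ by the position of the last letter of $Pe_0$, we get
\begin{equation}\label{eq:cut}
Pe_0\shuffle q=Pe_0q+\sum_{q=q_1q_2,\ q_1\neq1}(P\shuffle q_1)\,e_0\,q_2.
\end{equation}
All the regularizations below come from this identity.

\begin{lem}\label{lem:decomp}
Let $Q\subset\Z\langle e_1,e_z\rangle$ be spanned by a set of words which is
closed under taking suffixes. Then $p\otimes q\mapsto p\shuffle q$ is an
isomorphism from $\A_z^{-2}\otimes Q$ onto the span $\A_z^{-2}Q$ of the
concatenations $pq$. In the same way,
$\A^0\otimes\Z\langle e_1\rangle\simeq\A^1$.
\end{lem}

\begin{proof}
A word of $\A_z^{-2}Q$ factors uniquely as $pq$: cut it after its last
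$e_0$, and take $p=1$ if there is none. By \eqref{eq:cut}, $p\shuffle q$ is
$pq$ plus a combination of words $p'q_2$, where $p'\in\A_z^{-2}$ and $q_2$
is a proper suffix of $q$. So the map is unitriangular. The same argument
works for words without $e_z$.
\end{proof}

In particular, each $w\in\A^1$ is uniquely a sum
$\sum_iw_i\shuffle e_1^i$ with $w_i\in\A^0$, and one puts
$\reg_{\shuffle}(w)=w_0$. Taking $Q=\B$ and $Q=\Z\langle e_z\rangle$, we
also obtain
\[
\A_z^0\simeq\A_z^{-2}\otimes\B,\qquad
\A_z^{-1}:=\A_z^{-2}\Z\langle e_z\rangle=\bigoplus_{k\geq0}\A_z^{-2}\shuffle e_z^k.
\]
Since $\tau_z(\B)\subset\C\subset\A_z^{-1}$, the following definition makes
sense.

\begin{defn}[\cite{HS}]
Define a linear map $N:\A_z^0\to\A_z^{-1}$ by
$N(p\shuffle q)=p\shuffle\tau_z(q)$ for $p\in\A_z^{-2}$ and $q\in\B$. For
$w\in\A_z^0$ write
\begin{equation}\label{eq:N}
N(w)=\sum_{k\geq0}w_k\shuffle e_z^k\qquad(w_k\in\A_z^{-2}),
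\end{equation}
and put $\lambda(w)=\overline{w_0}\in\A^0$. The module of \emph{confluence
relations} is $\I_{\CF}=\lambda(\I_{\ST})$.
\end{defn}

The map $w\mapsto w_0$ is linear over $(\A_z^{-2},\shuffle)$ and fixes $1$.
Therefore
\begin{equation}\label{eq:lambda}
\lambda(p)=\overline{p},\qquad
\lambda(p\shuffle w)=\overline{p}\shuffle\lambda(w)
\qquad(p\in\A_z^{-2},\ w\in\A_z^0).
\end{equation}
By \eqref{eq:Dlinear}, $\I_{\ST}$ is stable under shuffling with $\A^0$.
Hence \eqref{eq:lambda} shows that \emph{$\I_{\CF}$ is an ideal of
$(\A^0,\shuffle)$}.

\begin{thm}\label{thm:valid}
If $w\in\I_{\ST}$, then $L(\lambda(w))=0$.
\end{thm}

\begin{proof}
We first show that
\begin{equation}\label{eq:estimate}
L(p)=L(\overline{p})+O\bigl(\sqrt{z-1}\,\bigr)\qquad(p\in\A_z^{-2},\ z\to1).
\end{equation}
Let $p=e_{a_1}\cdots e_{a_n}$ be a nonempty word. Its integrand is that of
$\overline{p}$ multiplied by $\rho=\prod_{a_i=z}(1-t_i)/(z-t_i)$. Since
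$z-t_i\geq z-t_n\geq\sqrt{(z-1)(1-t_n)}$, we have
\[
0\leq1-\rho\leq\sum_{a_i=z}\frac{z-1}{z-t_i}\leq n\sqrt{\frac{z-1}{1-t_n}}.
\]
The integrand of $\overline{p}$ remains integrable after division by
$\sqrt{1-t_n}$, because $a_n=0$ and the integral over $t_1,\dots,t_{n-1}$
grows at most like a power of $\log(1-t_n)$ as $t_n\to1$. This proves
\eqref{eq:estimate}.

Put $T=L(e_z)=\log(1-1/z)$. By Theorem \ref{thm:standard}, Proposition
\ref{prop:analytic} and \eqref{eq:N},
\[
0=L(w)=L(N(w))=\sum_kL(w_k)\frac{T^k}{k!}.
\]
By \eqref{eq:estimate}, the polynomial $\sum_kL(\overline{w_k})T^k/k!$
tends to $0$ as $z\to1$, that is, as $T\to-\infty$. Hence it is the zero
polynomial. Its constant term is $L(\lambda(w))$.
\end{proof}

\section{The inclusions $\I_{\RDS}\subset\I_{\CF}$ and
$\I_{\Delta}\subset\I_{\CF}$}\label{sec:inclusions}

Since $\I_{\CF}$ is an ideal, it is enough to treat the generators of
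$\I_{\RDS}$ and $\I_{\Delta}$.

\subsection{The regularized double shuffle relations}\label{sec:rds}
Let $\I_{\RDS}$ be the ideal of $(\A^0,\shuffle)$ generated by the elements
$\reg_{\shuffle}(u\shuffle v-u*v)$ with $u\in\A^1$ and $v\in\A^0$.

\begin{thm}\label{thm:rds}
We have $\I_{\RDS}\subset\I_{\CF}$.
\end{thm}

\begin{proof}
Fix words $u\in\A^1$ and $v\in\A^0$ with $v\neq1$. For $w\in\C$ put
$g(w)=u\shuffle w-u*w$. Then $\Const(g(w))=0$, because $g(1)=0$ and, for a
nonempty word $w$, every word of $g(w)$ contains $e_z$. Lemmas
\ref{lem:shuffle} and \ref{lem:stuffle} give
$\partial_cg(w)=g(\partial_cw)$. Hence every test operator kills $g(w)$.

Let $v_z\in\C$ be obtained from $v$ by $e_1\mapsto e_z$. It ends with $e_0$.
So in each word of $g(v_z)\in\A_z^1$ there is an $e_0$ to the right of the
last $e_z$. This is clear for the shuffle, and follows from
\eqref{eq:stuffle} by induction for the stuffle. Thus
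$g(v_z)\in\A_z^{-2}\Z\langle e_1\rangle$, and Lemma \ref{lem:decomp} gives
\[
g(v_z)=\sum_ig_i\shuffle e_1^i\qquad(g_i\in\A_z^{-2}).
\]
Applying a test operator $D$ and using \eqref{eq:Dlinear}, we get
$0=\sum_iD(g_i)\shuffle e_1^i$ with $D(g_i)\in\A^0$. Hence $D(g_0)=0$ by
Lemma \ref{lem:decomp}, which shows that $g_0\in\I_{\ST}$. Applying instead
the substitution $e_z\mapsto e_1$, we get
$u\shuffle v-u*v=\sum_i\overline{g_i}\shuffle e_1^i$ with
$\overline{g_i}\in\A^0$. Therefore
\[
\reg_{\shuffle}(u\shuffle v-u*v)=\overline{g_0}=\lambda(g_0)\in\I_{\CF}.\qedhere
\]
\end{proof}

\subsection{The duality relations}
Let $\tau_\infty$ be the anti-automorphism of $\A$ with
$\tau_\infty(e_0)=-e_1$ and $\tau_\infty(e_1)=-e_0$. Let $\I_{\Delta}$ be
the ideal of $(\A^0,\shuffle)$ generated by the elements $u-\tau_\infty(u)$
with $u\in\A^0$.

\begin{lem}\label{lem:vanish}
If $P\in\A_z^1$ satisfies $\overline{P}=0$ and $q$ is a word of $\B$, then
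$\lambda(Pe_0q)=0$.
\end{lem}

\begin{proof}
We use induction on the length of $q$. The element $P$ has no constant term,
so $Pe_0\in\A_z^{-2}$. By \eqref{eq:lambda}, $\lambda$ kills the left-hand
side of \eqref{eq:cut}. It also kills each term of the sum in
\eqref{eq:cut}, since $P\shuffle q_1$ satisfies the same hypothesis as $P$
and $q_2\in\B$ is shorter than $q$.
\end{proof}

\begin{thm}\label{thm:duality}
For $u\in\A^0$ we have
\[
u-\sigma(u)\in\I_{\ST}\qquad\text{and}\qquad
\lambda(u-\sigma(u))=u-\tau_\infty(u).
\]
In particular, $\I_{\Delta}\subset\I_{\CF}$.
\end{thm}

\begin{proof}
The first assertion follows from Lemma \ref{lem:sigma} and
$\Const(\sigma(u))=u$. Since $\lambda(u)=u$, it remains to prove that
$\lambda(\sigma(u))=\tau_\infty(u)$ for a nonempty word $u=e_1u'$.

Expand the second factor of $\sigma(u)=(e_1-e_z)\sigma(u')$ into words. Each
of these words ends with $e_0$ or $e_z$. A word which contains $e_0$ has the
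form $pe_0q$ with $q\in\B$, and contributes $(e_1-e_z)pe_0q$. This is killed
by $\lambda$, by Lemma \ref{lem:vanish}. The other contributions add up to
the element $q_u\in\B$ obtained from $u$ by
\[
e_0\mapsto-e_z,\qquad e_1\mapsto e_1-e_z.
\]
Now $\tau_z(-e_z)=-e_z$ and $\tau_z(e_1-e_z)=-e_0$. So $N(q_u)=\tau_z(q_u)$
is obtained by reversing $u$ and substituting $e_0\mapsto-e_z$,
$e_1\mapsto-e_0$. Up to sign it is a word which begins with $e_z$ and ends
with $e_0$, so it lies in $\A_z^{-2}$. Hence
\[
\lambda(\sigma(u))=\lambda(q_u)=\overline{\tau_z(q_u)}=\tau_\infty(u).\qedhere
\]
\end{proof}

\begin{rem}
In weight $3$, take $(u,v)=(e_1,e_1e_0)$ in Theorem \ref{thm:rds} and
$u=e_1e_0^2$ in Theorem \ref{thm:duality}. The resulting standard relations
are
\[
e_1e_ze_0+e_ze_1e_0-e_z^2e_0+e_ze_0^2
\qquad\text{and}\qquad
e_1e_0^2-(e_1-e_z)(e_0-e_z)^2.
\]
The map $\lambda$ sends both to $e_1^2e_0+e_1e_0^2$, which is Euler's
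relation $\zeta(1,2)=\zeta(3)$.
\end{rem}

\appendix

\section{Proof of Proposition \ref{prop:analytic}}\label{sec:appendix}

Let $w=e_{a_1}\cdots e_{a_n}\in\A_z^0$, and put $t_0=0$ and $t_{n+1}=1$.
Differentiating under the integral sign gives one term for each $i$ with
$a_i=z$, in which $(t_i-z)^{-1}$ is replaced by $(t_i-z)^{-2}$. In that
term, integrate over $t_i$:
\[
\int_{t_{i-1}}^{t_{i+1}}\frac{dt_i}{(t_i-z)^2}
=\frac{1}{t_{i-1}-z}-\frac{1}{t_{i+1}-z}.
\]
Every term is now a convergent integral over the simplex of dimension
$n-1$. We add the integrands and group them by adjacent pairs of letters.
The two contributions of a pair $e_ze_z$ cancel. A pair $e_ze_c$ contributes
the factor
\[
-\frac{1}{(t-z)(t-c)}=\frac{1}{z-c}\Bigl(\frac{1}{t-c}-\frac{1}{t-z}\Bigr),
\]
and a pair $e_ce_z$ contributes its negative. An initial $e_z$ contributes
$-1/z$, and a final $e_z$ contributes $1/(z-1)$. These are exactly the terms
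(P) and (E) of $\partial_cw$, divided by $z-c$. This proves the first
formula.

For the second formula, substitute $t=z(1-s)/(z-s)$ in each variable. This
is a decreasing bijection of $[0,1]$, so it reverses the order of the
variables. With $\omega_a=ds/(s-a)$ we have
\[
-\frac{dt}{t}=\omega_z-\omega_1,\qquad
-\frac{dt}{t-1}=\omega_z-\omega_0,\qquad
-\frac{dt}{t-z}=\omega_z.
\]
Hence $\tau_z(w)\in\A_z^0$ has the same integral as $w$. \qed

\end{document}
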